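\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\alloc}{\mathcal{A}}
\newcommand{\opt}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries A $2.77$-Approximation for Nash Social Welfare\\ Under Binary $\XOS$ Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to agents with binary $\XOS$ valuations, with the goal of maximizing Nash social welfare, the geometric mean of the agents' values. Barman and Verma gave a $288$-approximation algorithm for this problem in the value-oracle model. Pyne, Viswanathan, Yang, and Zick recently showed that the same algorithm achieves a ratio of $6$.

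We give a deterministic polynomial-time $2.77$-approximation algorithm that uses only value queries. It rounds a configuration linear program in which every bundle declares how much competition it tolerates for its goods. This extra parameter lets us balance the loss from having no demand oracle against the loss from rounding.

We also prove that any constant ratio below $\sqrt{e}\approx 1.648$ requires exponentially many value queries, even if all the agents have the same valuation. For identical valuations, a polynomial-time algorithm matches this bound up to an additive constant.
\end{abstract}

\section{Introduction}
Nash social welfare is a standard objective in the fair division of indivisible goods. It rewards both high total value and an even spread of value, and its maximizers do not depend on the units in which individual agents report their preferences. How well it can be approximated depends on the class of valuations. With value queries alone, small constant ratios are known for additive valuations \cite{BKV18,Vis26} and submodular valuations \cite{GHLVV23,BFHLZ26}. For the larger class of $\XOS$ valuations, however, an $n^{1-\varepsilon}$-approximation among $n$ agents requires exponentially many value queries \cite{BBKS20}.

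The problem becomes easier when every marginal value is zero or one. For binary submodular valuations, an optimal allocation can be found in polynomial time \cite{BEF21}. The next class in the hierarchy consists of the binary $\XOS$ valuations. Such a valuation describes an agent who can use certain sets of goods together, and who values a bundle by the size of its largest usable subset. Barman and Verma \cite{BV21} initiated the study of approximating Nash social welfare for this class. They gave a $288$-approximation algorithm in the value-oracle model and showed that a ratio of $1.0042$ is $\mathrm{NP}$-hard to achieve. They also showed that no constant ratio is possible with polynomially many value queries under binary subadditive valuations. Pyne, Viswanathan, Yang, and Zick \cite[Appendix~B]{PVYZ26} sharpened the analysis of the Barman--Verma algorithm to obtain a ratio of $6$. To our knowledge, this is the best guarantee prior to the present work.

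\paragraph{Our Results.}
We place the best ratio achievable with value queries between $\sqrt e$ and $2.77$.

\begin{enumerate}[leftmargin=0.5cm]
\item For binary $\XOS$ valuations, we give a deterministic polynomial-time $2.77$-approximation algorithm for Nash social welfare in the value-oracle model (Theorem~\ref{thm:main}).

The earlier guarantees come from local search, whereas ours comes from a linear program. The usual configuration LP is solved with demand queries, which we do not have. Value queries do, however, yield a largest usable set among the goods priced below any given threshold. We design an LP for which such sets suffice. Each of its configurations carries a \emph{load} $y$, and uses $1/y$ units of the capacity of each of its goods. A bundle can thus pay more to face less competition. We show that, under independent rounding, the total loss is at most what it would be if every configuration of load $y$ faced a Poisson number of rivals with mean $y$ (Lemma~\ref{lem:poisson}). This holds however different loads and bundle sizes are mixed on a good.

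\item Any constant ratio below $\sqrt e$ requires exponentially many value queries (Theorem~\ref{thm:lower}). The bound is unconditional, applies to randomized algorithms, and holds for a constant number of agents with identical valuations. For identical valuations the constant cannot be raised: one can efficiently find an allocation with Nash social welfare at least $(\mathrm{OPT}-2)/\sqrt e$, where $\mathrm{OPT}$ is the optimum (Proposition~\ref{prop:identical}).
\end{enumerate}

Our algorithm uses the ellipsoid method, while that of \cite{BV21} is combinatorial. The latter also approximates social welfare and groupwise maximin shares; we make no claim about these two criteria.

\paragraph{Additional Related Work.}
With demand queries, Nash social welfare has a constant-factor approximation even for subadditive valuations \cite{DLRV24}. For $\XOS$ valuations, beating $e/(e-1)\approx1.582$ takes exponentially many demand and $\XOS$ queries \cite{BKKN24}. Our lower bound has a larger constant, but concerns value queries only. For agents with unequal weights and $\XOS$ valuations, Chen, Feng, Hu, Li, and Zhang \cite{CFHLZ26} rule out constant ratios with polynomially many queries. Share-based fairness under binary $\XOS$ valuations is studied by Chen, Li, Luo, and Zhang \cite{CLLZ26}, and the proof of Proposition~\ref{prop:identical} uses a sequential counting argument similar to theirs.

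Several of our ingredients come from earlier work. The configuration LP with a logarithmic objective was introduced for Nash social welfare by Feng and Li \cite{FL24}. Solving an LP through approximate separation of its dual is standard; see, e.g., \cite{CV02}. Dividing goods in proportion to bids is the trading-post rule, whose Nash social welfare was analyzed in \cite{BGM17}, and the entropy term in our potential is the one in the convex programs of \cite{CDG17}. Poisson comparisons were used to round programs with convex costs in \cite{MS18}. Sharing the contested goods of sampled configurations, and then rounding through a matching in the manner of \cite{ST93}, appears in the max-min algorithm of \cite{CFHLZ26}. Returning to an initial matching at the end is also a familiar device \cite{GHLVV23}. Finally, our lower bound hides a good partition behind a public valuation, as in \cite{DNS10,BV21}. The contributions here are the LP with loads, its analysis against threshold queries, and the layered hard instance.

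\section{Notation and Preliminaries}\label{sec:prelim}
An instance $\langle[m],[n],\{v_i\}_{i=1}^n\rangle$ consists of $m$ goods, $n$ agents, and a valuation $v_i:2^{[m]}\to\mathbb{R}_+$ for each agent $i$, with $v_i(\emptyset)=0$. A value query specifies $i$ and $S\subseteq[m]$ and returns $v_i(S)$. An allocation $\alloc=(A_1,\ldots,A_n)$ is a tuple of pairwise disjoint bundles. It need not assign every good, since leftover goods can be handed out without lowering any value. For prices $p\in\mathbb{R}^m_+$, we write $p(S)\coloneqq\sum_{g\in S}p_g$.

\paragraph{Binary $\XOS$ valuations.}
A valuation is \emph{binary $\XOS$} if it is a pointwise maximum of additive functions and all its marginal values lie in $\{0,1\}$. Barman and Verma \cite{BV21} show that this holds iff there is a family $\mathcal F\subseteq2^{[m]}$ such that
\begin{equation}\label{eq:char}
v(S)=\max_{F\in\mathcal F}|S\cap F|\qquad\text{for all }S\subseteq[m].
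\end{equation}
Following them, we call a set $X$ \emph{non-wasteful} if $v(X)=|X|$. By \eqref{eq:char}, subsets of non-wasteful sets are non-wasteful, and every set $S$ has a non-wasteful subset of size $v(S)$. One can find such a subset with $|S|+1$ value queries: scan $S$ once, deleting each good whose removal leaves the value unchanged.

\paragraph{Nash social welfare.}
The Nash social welfare of $\alloc$ is $\NSW(\alloc)\coloneqq(\prod_i v_i(A_i))^{1/n}$. We fix an allocation $\opt=(N_1,\ldots,N_n)$ that maximizes it. By the preceding paragraph, we may take each $N_i$ to be non-wasteful for agent $i$. An $\alpha$-approximation is an allocation $\alloc$ with $\NSW(\alloc)\ge\NSW(\opt)/\alpha$.

The optimum is positive iff there are distinct goods $\mu(1),\ldots,\mu(n)$ with $v_i(\{\mu(i)\})=1$ for all $i$, and this can be tested by bipartite matching. If the optimum is zero, every allocation is optimal. We therefore assume that $\mu$ exists, and write
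\[
\Lambda\coloneqq n\ln\NSW(\opt)=\sum_{i=1}^n\ln|N_i|\ \in\ [0,nm].
\]

\paragraph{A Poisson function.}
Let $Z_y$ denote a Poisson random variable with mean $y>0$, and define
\begin{equation}\label{eq:L}
L(y)\coloneqq\E[\ln(1+Z_y)]=e^{-y}\sum_{j\ge0}\frac{y^j}{j!}\ln(j+1).
\end{equation}
This is the expected logarithmic loss from sharing a good equally with $Z_y$ rivals.

\section{Approximation Algorithm for Nash Social Welfare}\label{sec:alg}
Our algorithm (Algorithm~\ref{alg:main}) has three stages. It solves a linear program, selects one non-wasteful set for each agent, and then resolves the overlaps among these sets. We first define the objects used in each stage.

A \emph{configuration} is a triple $c=(i_c,X_c,k_c)$, where $i_c$ is an agent, $X_c$ is a nonempty set that is non-wasteful for $i_c$, and $k_c\in[m]$. Its \emph{load} is $y_c\coloneqq|X_c|/k_c$. Its \emph{worth} is $w(|X_c|,k_c)$, where
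\[
w(r,k)\coloneqq\ln r-L\Big(\frac rk\Big)-\frac1{10}\Big(\frac1r+\frac1k\Big).
\]
The second term will pay for overlaps, and the third for indivisibility. The linear program is
\begin{equation}\label{eq:LP}\tag{LP}
\begin{aligned}
\text{maximize}\quad&\sum_c z_c\,w(|X_c|,k_c)\\
\text{subject to}\quad&\sum_{c:\,i_c=i}z_c=1&&\text{for each agent }i,\\
&\sum_{c:\,g\in X_c}\frac{z_c}{y_c}\le1&&\text{for each good }g,\qquad z\ge0.
\end{aligned}
\end{equation}
Allowing only load one would give the constraints of the usual configuration LP.

Suppose that each agent $i$ has selected a nonempty set $X_i$ and spreads one unit of money evenly over it. We measure the quality of the selection by the potential
\begin{equation}\label{eq:Phi}
\Phi\coloneqq-\sum_{g\in[m]}\theta(P_g),\qquad\text{where}\quad
P_g\coloneqq\sum_{i:\,g\in X_i}\frac1{|X_i|}\quad\text{and}\quad
\theta(x)\coloneqq x\ln x+\frac{x^2}{10},
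\end{equation}
with $0\ln0=0$. Note that $P_g$ is the total bid on good $g$.

Lastly, let $V:[0,\infty)\to\mathbb{R}$ be the piecewise-linear function through the points $(0,-\ln2)$ and $(a,\ln a)$, for integers $a\ge1$. Its successive slopes are $\ln2,\ln2,\ln\frac32,\ln\frac43,\ldots$, so $V$ is increasing and concave. In effect, $V$ counts an empty bundle as half a good.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\textbf{Input:} Instance $\langle[m],[n],\{v_i\}_i\rangle$ with value oracles for the binary $\XOS$ valuations $v_i$\\
\textbf{Output:} Allocation $\alloc=(A_1,\ldots,A_n)$
\begin{algorithmic}[1]
\STATE Find distinct goods $\mu(1),\ldots,\mu(n)$ with $v_i(\{\mu(i)\})=1$ for all $i$
\STATE Compute a feasible solution $z$ of \eqref{eq:LP} using Lemma~\ref{lem:lp}\label{line:lp}
\STATE Select a non-wasteful set $X_i$ for each agent $i$ from the support of $z$ using Lemma~\ref{lem:derand}\label{line:select}
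\STATE For each $i\in[n]$ and $a\in[m]$, create a slot $(i,a)$ of weight $V(a)-V(a-1)$, adjacent to the goods in $X_i$\label{line:slots}
\STATE Find a maximum-weight matching of slots to goods, and let $A_i$ be the set of goods matched to the slots of agent $i$\label{line:match}
\WHILE{some agent $i$ has $A_i=\emptyset$}
\STATE Remove $\mu(i)$ from the bundle that contains it, if any, and set $A_i=\{\mu(i)\}$
\ENDWHILE\label{line:end}
\STATE \textbf{return} $\alloc=(A_1,\ldots,A_n)$
\end{algorithmic}
\end{algorithm}

The constant in our guarantee comes from the following one-variable inequality, which is proved in Appendix~\ref{app:missing}.

\begin{proposition}\label{prop:average}
For every integer $o\ge1$ and $k=\lceil 2o/3\rceil$,
\[
\frac1k\sum_{r=o-k+1}^{o}w(r,k)\ \ge\ \ln o-1.0176.
\]
\end{proposition}

We do not claim to solve \eqref{eq:LP} optimally. The next lemma shows that value queries suffice to find a solution that compares well with $\opt$.

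\begin{lemma}\label{lem:lp}
In polynomial time, using value queries, one can compute a feasible solution $z$ of \eqref{eq:LP} with polynomial-size support and objective value at least $\Lambda-1.0178\,n$.
\end{lemma}
\begin{proof}
Let $\eta\coloneqq10^{-4}$. For all $r,k\in[m]$, compute a rational number $\widetilde w(r,k)\in[w(r,k)-\eta,\,w(r,k)]$ that is an integer multiple of $\eta/2$. Since $\widetilde w\le w$, it suffices to reach the stated value with $\widetilde w$ in the objective. The dual program then minimizes $\sum_iu_i+\sum_gp_g$ over $u\in\mathbb{R}^n$ and $p\in\mathbb{R}_+^m$, subject to
\begin{equation}\label{eq:dual}
u_i+\frac{k}{|X|}\,p(X)\ \ge\ \widetilde w(|X|,k)\qquad\text{for each configuration }(i,X,k).
\end{equation}

Consider the following polynomial-time test of a point $(u,p)$ with $p\ge0$. For each agent $i$ and each threshold $t\in\{p_1,\ldots,p_m\}$, find a largest non-wasteful subset of $\{g:p_g\le t\}$. For each $r\ge1$ up to its size, take any $r$ of its goods as $X$, and check \eqref{eq:dual} for every $k\in[m]$. We claim that if all these checks pass, then
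\begin{equation}\label{eq:test}
\sum_iu_i+\sum_gp_g\ \ge\ \Lambda-(1.0176+\eta)\,n.
\end{equation}

To see this, fix an agent $i$, and put $o=|N_i|$ and $k=\lceil2o/3\rceil$. Let $t_1\le\cdots\le t_o$ be the prices of the goods in $N_i$. For each $r\in[o]$, the set $\{g:p_g\le t_r\}$ contains at least $r$ goods of the non-wasteful set $N_i$, so its value for $i$ is at least $r$. Hence the test checks a set $X$ with $|X|=r$ and $p(X)\le rt_r$. This check gives
\[
u_i+k\,t_r\ \ge\ \widetilde w(r,k).
\]
Average this inequality over the $k$ indices $r=o-k+1,\ldots,o$. By Proposition~\ref{prop:average},
\[
u_i+p(N_i)\ \ge\ u_i+\sum_{r=o-k+1}^{o}t_r\ \ge\ \ln|N_i|-1.0176-\eta.
\]
The bundles $N_i$ are disjoint, so summing over the agents proves \eqref{eq:test}.

We now use the ellipsoid method, which decides in polynomial time whether a polyhedron is empty, given a separation oracle and a polynomial bound on the encoding length of each defining inequality \cite[Chapter~6]{GLS88}. For each integer multiple $T$ of $\eta n$ in $[-2n,nm]$, run it on the system formed by $p\ge0$, the inequality $\sum_iu_i+\sum_gp_g\le T$, and \eqref{eq:dual}. Check the first two conditions directly, and use the test for \eqref{eq:dual}. Abort the run if no violated inequality is found. Let $\mathcal C$ consist of all configurations whose constraints are returned in any run, together with the configurations $(i,\{\mu(i)\},1)$. This set has polynomial size.

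One of the values $T$ satisfies $\Lambda-(1.0176+2\eta)n\le T<\Lambda-(1.0176+\eta)n$. By \eqref{eq:test}, the run for this $T$ is never aborted, so it ends by declaring emptiness. It is also a valid run for the system in which \eqref{eq:dual} is imposed only on $\mathcal C$. Thus the dual of \eqref{eq:LP} restricted to $\mathcal C$ has no solution of value at most $T$. The restricted primal is bounded, and it is feasible because $\mathcal C$ contains the configurations given by $\mu$. By strong duality, its optimum exceeds $T\ge\Lambda-1.0178\,n$. We solve this polynomial-size program to obtain $z$.
\end{proof}

The next lemma justifies the definition of worth. A good may be used by configurations with very different sizes and loads. Its capacity constraint expresses this mixture as a convex combination of situations with a single size and a single load.

\begin{lemma}\label{lem:poisson}
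Let $z$ be feasible for \eqref{eq:LP}. Suppose that each agent $i$ independently draws one of its configurations $c$ with probability $z_c$, and sets $X_i=X_c$. Then
\[
\E[\Phi]\ \ge\ \sum_cz_c\,w(|X_c|,k_c).
\]
\end{lemma}
\begin{proof}
Write $b_c\coloneqq1/|X_c|$ and $\alpha_c\coloneqq z_c/y_c$. Fix a good $g$. Until the last step of the proof, all sums over $c$ range over the configurations with $g\in X_c$. Feasibility gives $\sum_c\alpha_c\le1$.

For every $s>0$, independence and the inequality $1-x\le e^{-x}$ give
\[
\E[e^{-sP_g}]=\prod_{i=1}^n\Big(1-\sum_{c:\,i_c=i}z_c(1-e^{-sb_c})\Big)\le\exp\Big(-\sum_c\alpha_c\,y_c(1-e^{-sb_c})\Big).
\]
The function $x\mapsto e^{-x}-1$ is convex and vanishes at zero, and $\E[e^{-sbZ_y}]=\exp(-y(1-e^{-sb}))$. Therefore,
\begin{equation}\label{eq:laplace}
\E[e^{-sP_g}-1]\ \le\ \sum_c\alpha_c\,\E[e^{-sb_cZ_{y_c}}-1].
\end{equation}
The corresponding means are equal:
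\begin{equation}\label{eq:mean}
\E[P_g]=\sum_cz_cb_c=\sum_c\alpha_c\,\E[b_cZ_{y_c}].
\end{equation}

Next, for all $x\ge0$,
\begin{equation}\label{eq:integral}
x\ln x=\int_0^\infty\frac{e^{-sx}-1+x(1-e^{-s})}{s^2}\,ds.
\end{equation}
Indeed, for $x>0$, integration by parts turns the right side into $x\int_0^\infty(e^{-s}-e^{-sx})\,ds/s$, which equals $x\ln x$ by Frullani's formula. For each fixed $x$ the integrand in \eqref{eq:integral} has constant sign. Hence we may exchange the integral with an expectation whenever $|x\ln x|$ has finite mean, as it does for $P_g$ and for $b_cZ_{y_c}$. Combining \eqref{eq:laplace}, \eqref{eq:mean}, and \eqref{eq:integral}, we get
\begin{equation}\label{eq:entropy}
\E[P_g\ln P_g]\ \le\ \sum_c\alpha_c\,\E\big[b_cZ_{y_c}\ln(b_cZ_{y_c})\big]\ =\ \sum_cz_cb_c\big(\ln b_c+L(y_c)\big).
\end{equation}
The equality uses the Poisson identity $\E[Z_y\,\phi(Z_y)]=y\,\E[\phi(Z_y+1)]$.

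For the quadratic term, independence gives $\mathrm{Var}(P_g)\le\sum_cz_cb_c^2$. Also, by convexity,
\[
(\E[P_g])^2=\Big(\sum_c\alpha_cy_cb_c\Big)^2\le\sum_c\alpha_cy_c^2b_c^2=\sum_cz_cy_cb_c^2.
\]
Hence
\begin{equation}\label{eq:square}
\E[P_g^2]\ \le\ \sum_cz_cb_c^2(1+y_c).
\end{equation}

Finally, sum \eqref{eq:entropy} and one tenth of \eqref{eq:square} over all goods. Configuration $c$ appears for exactly $1/b_c$ goods, and $b_c(1+y_c)=1/|X_c|+1/k_c$. With the sum now over all configurations, we obtain
\[
-\E[\Phi]\ \le\ \sum_cz_c\Big(\ln b_c+L(y_c)+\frac{b_c(1+y_c)}{10}\Big)=-\sum_cz_c\,w(|X_c|,k_c).\qedhere
\]
\end{proof}

The random selection can be replaced by a deterministic one through the method of conditional expectations. The proof of the following lemma is in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:derand}
Given the solution $z$ from Lemma~\ref{lem:lp}, one can deterministically select, in polynomial time, a configuration for each agent from the support of $z$ such that $\Phi\ge\E[\Phi]-10^{-4}n$. Here the expectation is over the random selection in Lemma~\ref{lem:poisson}.
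\end{lemma}

It remains to turn overlapping sets into an allocation. We use the following comparison between $V$ and the logarithm, which is also proved in Appendix~\ref{app:missing}.

\begin{proposition}\label{prop:V}
For every $x>0$, we have $V(x)\ge\ln x-\frac1{10x}$.
\end{proposition}

\begin{lemma}\label{lem:integral}
For each agent $i$, let $X_i$ be a nonempty set that is non-wasteful for $i$. Then Lines~\ref{line:slots}--\ref{line:end} of Algorithm~\ref{alg:main} run in polynomial time and produce an allocation $\alloc$ with $\sum_i\ln v_i(A_i)\ge\Phi$.
\end{lemma}
\begin{proof}
First divide each good in proportion to the bids. That is, give agent $i$ the fraction $1/(|X_i|P_g)$ of each $g\in X_i$. In total, agent $i$ receives
\[
x_i\coloneqq\frac1{|X_i|}\sum_{g\in X_i}\frac1{P_g}\ \in\ (0,m].
\]
The function $x\mapsto\ln x-1/(10x)$ is concave. By Proposition~\ref{prop:V} and Jensen's inequality,
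\begin{equation}\label{eq:fractional}
\sum_iV(x_i)\ \ge\ \sum_i\frac1{|X_i|}\sum_{g\in X_i}\Big(-\ln P_g-\frac{P_g}{10}\Big)\ =\ -\sum_g\theta(P_g)\ =\ \Phi.
\end{equation}

Now let each agent $i$ fill its slots $(i,1),(i,2),\ldots$, in this order, with its fractions of goods. This gives a fractional matching of weight $\sum_i(V(x_i)-V(0))$. The bipartite matching polytope is integral, so the matching in Line~\ref{line:match} has at least this weight. The slot weights are nonincreasing in $a$, so the $|A_i|$ matched slots of agent $i$ weigh at most $V(|A_i|)-V(0)$ in total. Together with \eqref{eq:fractional}, this shows that after Line~\ref{line:match},
\begin{equation}\label{eq:invariant}
\sum_iV(|A_i|)\ \ge\ \Phi.
\end{equation}
The matching can be found without evaluating any logarithms. The weights are positive and lie on the slots only, so the greedy algorithm for the transversal matroid is optimal. It scans the slots in increasing order of $a$, and keeps each slot that can be matched together with those already kept.

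Each iteration of the while-loop preserves \eqref{eq:invariant}. The agent with the empty bundle gains $V(1)-V(0)=\ln2$. At most one other agent loses a single good, which costs at most $\ln2$, the largest slope of $V$. Moreover, an agent $i$ who receives $\mu(i)$ in the loop never loses it, because the goods $\mu(j)$ are distinct. Hence the loop ends after at most $n$ iterations.

At that point every $A_i$ is nonempty, and it is either a subset of $X_i$ or equal to $\{\mu(i)\}$. In both cases it is non-wasteful, so $V(|A_i|)=\ln v_i(A_i)$. The lemma now follows from \eqref{eq:invariant}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Given value oracles for binary $\XOS$ valuations, Algorithm~\ref{alg:main} runs in deterministic polynomial time and returns an allocation $\alloc$ with $\NSW(\alloc)\ge\NSW(\opt)/2.77$.
\end{theorem}
\begin{proof}
The running time follows from Lemmas~\ref{lem:lp}, \ref{lem:derand}, and~\ref{lem:integral}. For the approximation ratio,
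\begin{align*}
n\ln\NSW(\alloc)&\ge\Phi\tag{Lemma~\ref{lem:integral}}\\
&\ge\sum_cz_c\,w(|X_c|,k_c)-0.0001\,n\tag{Lemmas~\ref{lem:poisson} and~\ref{lem:derand}}\\
&\ge n\ln\NSW(\opt)-1.0179\,n.\tag{Lemma~\ref{lem:lp}}
\end{align*}
Since $\ln2.77>1.0188$, the theorem follows.
\end{proof}

\section{Lower Bound for Binary $\XOS$ Valuations}\label{sec:lower}
This section shows that the value-oracle model itself prevents any constant ratio below $\sqrt e$, however much computation is allowed.

\begin{theorem}\label{thm:lower}
For every $\varepsilon\in(0,\frac12)$ there are constants $n$ and $\gamma>0$ such that the following holds for infinitely many $m$. For every randomized algorithm that makes at most $2^{\gamma m}$ value queries, there is an instance with $n$ agents, $m$ goods, and identical binary $\XOS$ valuations on which it finds a $(\sqrt e-\varepsilon)$-approximation with probability less than $1/3$.
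\end{theorem}

We construct two valuations that are hard to tell apart. Fix an integer $K\ge2$, put $n=6K(K+1)$, and let $s$ be a large integer. The $m=Kns$ goods are split into \emph{layers} $B_1,\ldots,B_K$, each of size $ns$. Define
\[
f(S)\coloneqq\max\Big\{\min\{|S|,s\},\ \max_{\ell\in[K]}\min\{|S\cap B_\ell|,(\ell+1)s\}\Big\}.
\]
Under $f$, a non-wasteful bundle of more than $s$ goods must lie within one layer, and higher layers allow larger bundles.

Next, independently for each layer, choose a uniformly random ordered partition of it into $n$ parts of size $s$. Let $T_i$ be the union of the $i$th parts, so that $|T_i|=Ks$. Define
\[
f'(S)\coloneqq\max\Big\{f(S),\ \max_{i\in[n]}|S\cap T_i|\Big\}.
\]
Both valuations have the form \eqref{eq:char}, and so are binary $\XOS$. If all the agents have valuation $f'$, the allocation $(T_1,\ldots,T_n)$ has Nash social welfare at least $Ks$. The next lemma shows that the optimum is smaller under $f$.

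\begin{lemma}\label{lem:low}
If all the agents have valuation $f$, then every allocation $\alloc$ satisfies
\[
\NSW(\alloc)\le(K+1)s\cdot\exp\Big(-\frac12+\frac1{K+1}\Big).
\]
\end{lemma}
\begin{proof}
We may assume that all bundles are nonempty and non-wasteful. Put $R\coloneqq(K+1)s$, and let $\pi(x)\coloneqq\max\{0,1+\ln x\}/x$ for $x\in(0,1]$. This function is nondecreasing, with $\pi(1)=1$ and $\int_0^1\pi(x)\,dx=\frac12$. Give each good in $B_\ell$ the price $\pi\big(\frac{\ell+1}{K+1}\big)/R$. Then
\[
p([m])=\frac n{K+1}\sum_{\ell=1}^K\pi\Big(\frac{\ell+1}{K+1}\Big)\le n\Big(\frac12+\frac1{K+1}\Big),
\]
where we bounded the first $K-1$ terms by the integral and kept the last one.

Write $x_i\coloneqq|A_i|/R$. We claim that $1+\ln x_i\le p(A_i)$. If $|A_i|\le s$, then $x_i\le1/3<1/e$ and the left side is negative. Otherwise, $A_i$ lies in a single layer $B_\ell$, and $x_i\le\frac{\ell+1}{K+1}$. In this case,
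\[
p(A_i)=x_i\,\pi\Big(\frac{\ell+1}{K+1}\Big)\ge x_i\,\pi(x_i)\ge1+\ln x_i.
\]
Summing the claim over the disjoint bundles gives $\frac1n\sum_i\ln x_i\le-\frac12+\frac1{K+1}$, as required.
\end{proof}

\begin{lemma}\label{lem:hide}
For every fixed $S\subseteq[m]$, we have $\Pr[f'(S)\ne f(S)]\le n\,2^{-s}$.
\end{lemma}
\begin{proof}
Let $\ell$ be the largest index with $|S\cap B_\ell|\ge(\ell+1)s$, and let $\ell=0$ if there is no such index. Let $S'$ be the part of $S$ in the layers $B_{\ell+1},\ldots,B_K$. By the choice of $\ell$, we have $|S'|\le K(K+1)s=ns/6$.

Fix an agent $i$. Any $j$ specified goods of one layer all belong to $T_i$ with probability at most $n^{-j}$, and different layers are independent. A union bound over the size-$s$ subsets of $S'$ gives
\[
\Pr\big[|S'\cap T_i|\ge s\big]\le\binom{|S'|}{s}n^{-s}\le\Big(\frac{e|S'|}{ns}\Big)^s\le2^{-s}.
\]
So, with probability at least $1-n2^{-s}$, we have $|S'\cap T_i|<s$ for all $i$. Suppose this happens. If $\ell=0$, then $S'=S$, and so $|S\cap T_i|\le\min\{|S|,s\}\le f(S)$. If $\ell\ge1$, then $T_i$ has exactly $\ell s$ goods in the first $\ell$ layers, and so $|S\cap T_i|\le(\ell+1)s\le f(S)$. In both cases $f'(S)=f(S)$.
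\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Choose $K$ large enough that
\begin{equation}\label{eq:K}
\frac K{K+1}\exp\Big(\frac12-\frac1{K+1}\Big)>\sqrt e-\varepsilon,
\end{equation}
and put $\gamma\coloneqq1/(2Kn)$, so that $2^{\gamma m}=2^{s/2}$.

Fix the random bits of the algorithm, and run it with all valuations equal to $f$. It queries at most $2^{s/2}$ sets and returns $n$ bundles. None of these sets depends on $T_1,\ldots,T_n$. By Lemma~\ref{lem:hide}, $f'$ agrees with $f$ on all of them, except with probability at most $(2^{s/2}+n)\,n\,2^{-s}$. This is less than $1/3$ for all large $s$.

When the two valuations agree on these sets, the run on $f'$ returns the same allocation as the run on $f$, and its Nash social welfare is the same. The optimum under $f'$ is at least $Ks$. By Lemma~\ref{lem:low} and \eqref{eq:K}, the allocation is therefore not a $(\sqrt e-\varepsilon)$-approximation.

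Averaging over the random bits, the algorithm succeeds with probability less than $1/3$ on a random $f'$. Hence it does so on some fixed $f'$. \qed

\subsection{Tightness for Identical Valuations}
The optimum in the instances above grows with $m$. The following result shows that no family of such instances with identical valuations can force a constant ratio above $\sqrt e$.

\begin{proposition}\label{prop:identical}
If all the agents have the same binary $\XOS$ valuation, then an allocation $\alloc$ with $\NSW(\alloc)\ge(\NSW(\opt)-2)/\sqrt e$ can be found in polynomial time using value queries.
\end{proposition}
\begin{proof}
We may assume that $\NSW(\opt)>2$. We may also assume that $W\coloneqq\sum_i|N_i|$ is known, since we can try each value in $[m]$ and keep the best outcome. By the AM--GM inequality, $W/n\ge\NSW(\opt)$.

Serve the agents in the order $t=1,\ldots,n$, and let $q_t\coloneqq\frac1n\big(W-\sum_{j<t}|A_j|\big)$. At step $t$, some bundle $N_i$ still contains at least $q_t$ unassigned goods, and these are non-wasteful for the common valuation. Hence, provided $q_t>0$, we can give agent $t$ a non-wasteful bundle of $\lceil q_t\rceil$ unassigned goods. We then have $q_{t+1}+1\ge(1-\frac1n)(q_t+1)$.

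Let $\rho_t\coloneqq(1-\frac1n)^{t-1}$, which is at least $1/e$. By induction on $t$,
\[
q_t\ \ge\ \rho_t\Big(\frac Wn+1\Big)-1\ \ge\ \rho_t\Big(\frac Wn+1-e\Big)\ \ge\ \rho_t\big(\NSW(\opt)-2\big)\ >\ 0.
\]
The geometric mean of $\rho_1,\ldots,\rho_n$ is $(1-\frac1n)^{(n-1)/2}\ge e^{-1/2}$, which proves the claim.
\end{proof}

\section{Conclusion and Future Work}
Under binary $\XOS$ valuations, the best approximation ratio for Nash social welfare with polynomially many value queries lies between $\sqrt e$ and $2.77$. Determining it exactly remains open. A numerical calculation, which we have not made rigorous, suggests that optimizing the weights in Proposition~\ref{prop:average} would lower our ratio only to about $2.73$. A substantial improvement may therefore require a rounding method that exploits the overlaps that actually occur. It would also be interesting to obtain a comparable ratio with a combinatorial algorithm, or together with a maximin share guarantee.

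\appendix
\section{Missing Proofs from Section \ref{sec:alg}}\label{app:missing}

We begin with the properties of $L$ needed for Proposition~\ref{prop:average}.

\begin{proposition}\label{prop:L}
For every $y>0$, we have $-1/y^2\le L''(y)\le0$. Furthermore,
\begin{equation}\label{eq:values}
0.3138<L(\tfrac12)<0.3139,\qquad0.5734<L(1)<0.5735,\qquad0.7916<L(\tfrac32)<0.7917,
\end{equation}
and $\int_{1/2}^{3/2}L(y)\,dy\le0.56684$.
\end{proposition}
\begin{proof}
Differentiating \eqref{eq:L} term by term replaces the sequence $\ln(j+1)$ by its forward difference. Hence $L''(y)=-\E[D_{Z_y}]$, where
\[
D_j\coloneqq2\ln(j+2)-\ln(j+1)-\ln(j+3)=\ln\Big(1+\frac1{(j+1)(j+3)}\Big).
\]
We have $0\le D_j\le\frac1{(j+1)(j+2)}$ and $y^2\,\E\big[\frac1{(Z_y+1)(Z_y+2)}\big]=\Pr[Z_y\ge2]\le1$. This gives the bounds on $L''$.

The values in \eqref{eq:values} follow by summing the terms $j\le11$ of \eqref{eq:L}. To five decimal places the three sums are $0.31387$, $0.57340$, and $0.79163$. In each case the omitted terms total less than $10^{-5}$.

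Since $0\le D_j\le\frac13$, the fourth derivative satisfies $|L^{(4)}(y)|=|\E[D_{Z_y}-2D_{Z_y+1}+D_{Z_y+2}]|\le\frac23$. Simpson's rule with its error bound now gives
\[
\int_{1/2}^{3/2}L(y)\,dy\le\frac{0.3139+4\cdot0.5735+0.7917}6+\frac{2/3}{2880}\le0.56684.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Put $h\coloneqq1/k$ and $\psi(y)\coloneqq L(y)-\ln y$. We must show that the following quantity is at most $1.0176$:
\[
\Delta\coloneqq\ln o-\frac1k\sum_{r=o-k+1}^ow(r,k)=\ln\frac ok+\frac1k\sum_{r=o-k+1}^o\Big(\psi\Big(\frac rk\Big)+\frac h{10}\cdot\frac kr\Big)+\frac h{10}.
\]
Let $\sigma\coloneqq(o+\frac12)/k$ and $Q(x)\coloneqq\int_{x-1}^x\psi(y)\,dy$. The points $r/k$ are the midpoints of $k$ intervals of length $h$ that tile $[\sigma-1,\sigma]\subset(0,\infty)$. The function $\psi$ is convex by Proposition~\ref{prop:L}, and so is $1/y$. A convex function at a midpoint is at most its average over the interval. Therefore,
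\[
\Delta\le\ln\frac ok+Q(\sigma)+\frac h{10}\Big(1+\ln\frac\sigma{\sigma-1}\Big).
\]

Write $\sigma=\frac32+d$. Since $3k-2o\in\{0,1,2\}$, we have $d=0$ when $k$ is odd, and $|d|=h/2$ when $k$ is even. As $o/k=\frac32+d-\frac h2$, concavity of the logarithm gives $\ln(o/k)\le\ln\frac32+\frac{2d}3-\frac h3$. Define
\[
C\coloneqq\ln\frac32+Q\Big(\frac32\Big)=1-\frac{\ln3}2+\int_{1/2}^{3/2}L(y)\,dy\le0.45070+0.56684<1.0176.
\]
Then
\begin{equation}\label{eq:Delta}
\Delta\le C+\Big(Q(\sigma)-Q\Big(\frac32\Big)+\frac{2d}3\Big)-\frac h3+\frac h{10}\Big(1+\ln\frac\sigma{\sigma-1}\Big).
\end{equation}

\noindent\emph{Case I: $k$ is odd.} Here $\sigma=\frac32$, and \eqref{eq:Delta} gives $\Delta\le C+h\big(\frac{1+\ln3}{10}-\frac13\big)\le C$.

\medskip
\noindent\emph{Case II: $k$ is even and $k\ge4$.} Here $\sigma\ge\frac{11}8$. For $x\ge\frac{11}8$, concavity of $L$ gives
\[
Q''(x)=L'(x)-L'(x-1)+\frac1{x(x-1)}\le\frac{64}{33}<2.
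\]
Also, $Q'(\frac32)=L(\frac32)-L(\frac12)-\ln3$, so \eqref{eq:values} gives $|Q'(\frac32)+\frac23|\le0.046$. By Taylor's theorem, and since $|d|=h/2$ and $h\le\frac14$,
\[
Q(\sigma)-Q\Big(\frac32\Big)+\frac{2d}3\le0.046\,|d|+d^2\le(0.023+0.0625)\,h.
\]
The last term of \eqref{eq:Delta} is at most $\frac h{10}(1+\ln\frac{11}3)\le0.23\,h$. Since $0.023+0.0625+0.23<\frac13$, we again get $\Delta\le C$.

\medskip
\noindent\emph{Case III: $k=2$.} Here $o\in\{2,3\}$, and we evaluate $\Delta$ directly using \eqref{eq:values}:
\begin{align*}
o=2:&\qquad\Delta=\frac{\ln2+L(\frac12)+L(1)}2+\frac18<0.92,\\
o=3:&\qquad\Delta=\frac{\ln\frac32+L(1)+L(\frac32)}2+\frac{11}{120}<0.98.
\end{align*}
These three cases cover every $o\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derand}]
Let $\eta=10^{-4}$. We first show how to estimate the expectation of $\Phi$ within $\eta/2$, conditioned on the choices of any subset of the agents.

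Round each bid $1/|X_c|$ down to a multiple of $1/D$, for an integer $D$ chosen below. Let $\widetilde P_g$ be the sum of the rounded bids on good $g$. Then $|P_g-\widetilde P_g|\le n/D$, and both quantities lie in $[0,n]$. The variable $\widetilde P_g$ is a sum of $n$ independent terms and takes at most $nD+1$ values. Its conditional distribution can thus be computed exactly by dynamic programming over the agents.

Since $\theta'(x)=1+\ln x+x/5$, we have $\int_0^n\theta'(x)^2\,dx=O(n^3)$. By the Cauchy--Schwarz inequality,
\[
|\theta(P_g)-\theta(\widetilde P_g)|=O\big(n^{3/2}\big)\cdot\sqrt{n/D}.
\]
A value $D=O(n^4m^2/\eta^2)$ makes this at most $\eta/(4m)$. Evaluating $\theta$ at the grid points within another $\eta/(4m)$, and summing over the goods, gives the required estimate in polynomial time.

Now fix the agents' configurations one at a time. For the current agent, try each of its configurations in the support of $z$, and keep the one with the largest estimate. Some choice does not lower the conditional expectation of $\Phi$, so the one we keep lowers it by at most $\eta$. After $n$ steps, $\Phi\ge\E[\Phi]-\eta n$.
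\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
For $x\in(0,1]$, we have $V(x)=(x-1)\ln2\ge x-1\ge\ln x$.

For $x\in[1,2]$, bound $\ln x$ by its tangent at $\frac32$. This gives
\[
\ln x-V(x)\le(\ln3-1)-\Big(\ln2-\frac23\Big)x\le0.099-0.026\,x.
\]
The claim follows because $x(0.099-0.026x)\le0.099^2/0.104<\frac1{10}$.

For $x\in[a,a+1]$ with an integer $a\ge2$, the standard error bound for linear interpolation gives
\[
\ln x-V(x)\le\frac1{8a^2}\le\frac1{10(a+1)}\le\frac1{10x}.\qedhere
\]
\end{proof}

\end{document}
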